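\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Parameterized Solution Bounds for\\ Quantifier-Free Presburger Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider a satisfiable quantifier-free Presburger formula with $n$ variables and constants of absolute value less than $B$. Suppose that all but $k$ of its constraints are difference constraints, and that each remaining constraint has at most $w$ variables and coefficients of absolute value at most $a$. Seshia and Bryant showed that there is a solution of magnitude $O(n^2B(aw)^k)$, and a theorem of Veselov lowers this to $(n+1)B(aw)^k$. We study the best possible bound. With $\lambda=a(w-1)$, it never exceeds $nB\lambda^k$. For $n\ge(k+56\lambda)(w-1)$ it is exactly
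\[
B\Bigl[\bigl(n-k(w-1)-1\bigr)\lambda^k+\frac w2(\lambda+\lambda^2+\dots+\lambda^k)+1\Bigr],
\]
apart from an explicit correction when $(a,w)=(1,3)$. The term $56\lambda$ in the hypothesis cannot in general be reduced by more than a constant factor. We also determine the best bound within a factor of $30$ whenever $n>k(w-1)$, and within a factor of $2^{O(k)}$ in the remaining range. An exact formula for all parameter values would solve Hadamard's maximal determinant problem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A formula of {\em quantifier-free Presburger arithmetic} (QFP) is a Boolean combination of linear constraints over integer variables. If every satisfiable formula in some class has a solution in $[-d,d]^n$, then satisfiability for that class reduces to Boolean satisfiability with $\lceil\log_2(2d+1)\rceil$ bits per variable. One would like to know the least such $d$.

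Seshia and Bryant~\cite{SB05} studied this question for formulas typical of software verification. In such formulas nearly all constraints are {\em difference constraints}, which compare $x_i-x_j$ or $x_i$ with a constant. Suppose there are $k$ other constraints, each with at most $w$ variables and with coefficients bounded by $a$. Let $b_{\max}$ bound the constants, and put $B=b_{\max}+1$. Their main theorem shows that one can take $d=(n+2)(n+1)B(aw)^k$, however many difference constraints there are.

Write $D$ for the least valid $d$, and put $\lambda=a(w-1)$. This paper contains the following results.
\begin{enumerate}[$\bullet$]
\item We prove $D\le nB\lambda^k$ for all parameter values, and determine $D$ within a factor of $30$ whenever $n>k(w-1)$. For $n\ge(k+56\lambda)(w-1)$ we determine $D$ {\em exactly} (Theorem~\ref{thm:main}). The term $56\lambda$ has the right order of magnitude (Proposition~\ref{prop:threshold}).
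\item For formulas with few variables, the base of the exponential changes. For all $2\le w\le n$ and $1\le k<n$ we prove
\[
D=nB\Bigl(\Theta(1)\cdot a\sqrt{w\min(w,n/k)}\Bigr)^{k},
\]
and for $k\ge n$ the same holds with $n-1$ in place of $k$ (Theorem~\ref{thm:dense}). We do not obtain an exact value in this range. Finding one would solve Hadamard's maximal determinant problem (Proposition~\ref{prop:hadamard}).
\end{enumerate}

{\bf Related Work.}
The proof in~\cite{SB05} estimates the minors of a constraint matrix and then applies a theorem of Borosh, Flahive, and Treybig~\cite{BFT86}, at the cost of a factor $n+2$. The Borosh--Treybig conjecture, listed as open in~\cite{SB05}, says that this factor is unnecessary. Veselov~\cite{Ves01} published a proof. The best earlier bound known to us is therefore $(n+1)B(aw)^k$. Three other lines of work are relevant.
\begin{enumerate}[$\bullet$]
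\item Freitas, Friedland, and Porta~\cite{FFP12} considered solvable systems of rank $r$ made of equations $x_i=\pm1$ and homogeneous equations with at most $w$ terms $\pm x_j$. They proved the sharp bound $(w-1)^{r-1}$ for {\em rational} solutions, which anticipates the base $\lambda$ when $a=1$. We obtain this base from Schinzel's determinant inequality~\cite{Sch78}. That is the easy part of our argument; most of the work goes into the factor in front of $\lambda^k$.
\item Proximity theorems bound the distance between rational and integer solutions. Those of~\cite{CGST86,CKPW24} carry a factor proportional to the dimension. Aprile et al.~\cite{AFJ25} give a dimension-free bound for totally unimodular matrices with a few extra rows. We need an error of order $\lambda^k$, and obtain it in Theorem~\ref{thm:round}. Applying Minkowski's theorem to a body stretched along the segment between the two solutions is an idea taken from this literature~\cite{ACH24,CKPW24,AAJO26}. What we add is a row-by-row volume estimate based on Busemann's theorem. (See~\cite{Ali08} for an earlier use of intersection bodies to bound integer solutions.)
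\item Alon and V\~u~\cite{AV97} constructed matrices with small entries and very large inverses. They are the starting point of our lower bound for formulas with few variables.
\end{enumerate}

{\bf Outline of the paper.}
Section~\ref{sec:background} fixes notation and states the results we use. Section~\ref{sec:main} gives the extremal formulas, bounds the solutions of conjunctions, and then passes to arbitrary formulas. Section~\ref{sec:few} treats formulas with fewer variables, and Section~\ref{sec:concl} lists what remains open.

\section{Background}
\label{sec:background}

\subsection{Preliminaries}

A {\em constraint} has the form $r\cdot x\bowtie b$, where $r\in\Z^n\setminus\{0\}$, $b\in\Z$, and $\bowtie$ is one of $<,\le,=,\ge,>$. Its {\em width} is the number of non-zero entries of $r$. Let $e_1,\dots,e_n$ be the unit vectors, and set $e_0=0$ and $x_0=0$. An {\em arc} is a vector $e_i-e_j$ with $0\le i\ne j\le n$. We also view it as an edge on the node set $\{0,\dots,n\}$. A difference constraint is one in which $r$ is an arc.

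\begin{definition}
Let $n,a,B\ge1$, $k\ge0$, and $w\ge2$ be integers. Consider the QFP formulas in $n$ variables in which every constant satisfies $|b|<B$, and which have at most $k$ non-difference constraints, each of width at most $w$ with $\|r\|_\infty\le a$. The {\em optimal enumeration bound} $D=D(n,k,w,a,B)$ is the least $d$ such that every satisfiable formula of this kind has an integer solution in $[-d,d]^n$.
\end{definition}

The inequality $r\cdot x\ge B$ is available as $r\cdot x>B-1$. Our lower bounds use equations only among difference constraints, so all results also hold if every atom must have the form $r\cdot x\ge b$. Table~\ref{tbl:symbols} lists the derived quantities.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
{\it Symbol} & {\it Value}\\ \hline\hline
$q$ & $w-1$\\ \hline
$\lambda$ & $aq$\\ \hline
$N$ & $n-kq$\\ \hline
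$L$ & $(N-1)\lambda^k+\frac w2(\lambda+\lambda^2+\dots+\lambda^k)+1$\\ \hline
$L^*$ & $L+2^{k-1}$ if $(a,w)=(1,3)$ and $k\ge2$; otherwise $L$\\ \hline
\end{tabular}
\caption{\bf Derived quantities.}
\label{tbl:symbols}
\end{table}

Write a vector as $r=r^+-r^-$, the difference of its positive and negative parts, and put
\[
\rho(r)=\max(\|r^+\|_1,\|r^-\|_1).
\]
Deleting coordinates, or replacing several by their sum, increases neither $\|r^+\|_1$ nor $\|r^-\|_1$. For arcs, deleting coordinate $j$ amounts to merging node $j$ into node $0$. We use two elementary facts repeatedly.
\begin{enumerate}[(1)]
\item {\em Decomposition.} If $r$ is integral and $t\ge\rho(r)$ is an integer, then $r$ is a sum of $t$ vectors, each an arc or the loop $e_0-e_0$, which together have $2t-\|r\|_1$ ends at node $0$. To see this, list the indices of $r^+$ and of $r^-$ with multiplicity, pad both lists with zeros to length $t$, and pair them off.
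\item {\em Contraction.} Let a square matrix consist of some arcs and $j$ further rows $r_1,\dots,r_j$. If the arcs contain a cycle, the determinant is $0$. Otherwise they form a forest with $j$ components $K_1,\dots,K_j$ not containing node $0$, and the determinant is $\pm\det R$, where $R_{il}=\sum_{u\in K_l}r_{iu}$. For $j=0$ it is $\pm1$. Indeed, replacing one column of each $K_l$ by the sum of the columns of $K_l$ makes the matrix block triangular, with one block $R$ and one unimodular block.
\end{enumerate}

Call an integer vector {\em mixed} if it is not an arc, has entries of both signs with greatest common divisor $1$, has at most $w$ non-zero entries, and has all entries in $[-a,a]$. A mixed vector $r$ has at most $q$ entries of each sign. If $q=1$, its two entries differ in absolute value. Hence
\begin{equation}
\rho(r)\le\lambda,\qquad
2\lambda-\|r\|_1\ge\eta:=
\begin{cases}a(q-1)&\text{if }q\ge2,\\ 1&\text{if }q=1.\end{cases}
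\label{eq:mixed}
\end{equation}

\begin{definition}
A {\em normal system} is a polyhedron $P=\{x\in\R^n:Ax\ge c\}$ with the following properties. The vector $c$ is integral with $\|c\|_\infty\le B$. Every row of $A$ is an arc or, up to sign, one of at most $k$ mixed vectors $r_1,r_2,\dots$. Every point of $P$ satisfies $0\le x_j\le x_n$ for all $j$, and $P$ contains an integer point. We put
\[
\zeta(P)=\min\{x_n:x\in P\cap\Z^n\},\qquad \Lambda=\prod_i\rho(r_i)\le\lambda^k .
\]
\end{definition}

\subsection{Previous Results}

The bound to be improved is the following. We quote it in the stronger form of~\cite[Section~4.3.1]{SB05}, where $a$ and $w$ refer to the formula as given, and with the total number of constraints unrestricted. It is not used in our proofs.

\begin{theorem}[\cite{SB05,Ves01}]
\label{thm:old}
We have $D\le(n+2)(n+1)B(aw)^k$. By Veselov's theorem, the factor $n+2$ may be omitted.
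\end{theorem}

We do use the next three theorems.

\begin{theorem}[Schinzel~\cite{Sch78}]
\label{thm:schinzel}
A real square matrix $R$ with rows $R_i$ satisfies $|\det R|\le\prod_i\rho(R_i)$.
\end{theorem}

\begin{theorem}[Busemann~\cite{Bus49}]
\label{thm:busemann}
Let $K\subset\R^d$ be a convex body symmetric about the origin. The function $u\mapsto\|u\|_2/\vol_{d-1}(K\cap u^\perp)$, extended by $0$ at the origin, is a norm.
\end{theorem}

\begin{theorem}[Alon and V\~u~\cite{AV97}]
\label{thm:av}
There is an absolute constant $c_0>0$ such that, for every $s\ge1$, some invertible $s\times s$ matrix with entries in $\{0,\pm1\}$ has an entry of absolute value at least $(c_0\sqrt s)^s$ in its inverse.
\end{theorem}

Volumes are taken in the subspace under discussion, and a point has $0$-dimensional volume $1$. For a matrix $E$ put $\gamma(E)=\sqrt{\det EE^T}$, with $\gamma(E)=1$ if $E$ has no rows. If $E$ is integral with independent rows, the lattice $\Z^n\cap\ker E$ has determinant at most $\gamma(E)$. Let $d=\dim\ker E\ge1$. By Minkowski's theorem, every origin-symmetric convex subset of $\ker E$ of volume greater than $2^d\gamma(E)$ contains a non-zero integer point.

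\section{Main Theoretical Results}
\label{sec:main}

\subsection{Formulas Whose Solutions Are All Large}
\label{sec:lower}

\begin{proposition}
\label{prop:lower}
If $k\ge1$ and $N\ge1$, then $D\ge BL^*$.
\end{proposition}

\begin{proof}
For $1\le i\le k$ put $h_i=N+iq$ and $S_i=\{h_i-q,\dots,h_i-1\}$. Thus $h_k=n$. Take the conjunction of
\begin{equation}
x_{h_i}-a\sum_{u\in S_i}x_u\ge B\quad(1\le i\le k),\qquad
x_j-x_{j-1}\ge B\quad(1\le j\le n,\ j\ne h_1,\dots,h_k).
\label{eq:chain}
\end{equation}
Its coordinatewise least solution satisfies every constraint with equality. Let $m_i$ be the mean of $x_u/B$ over $S_i$ in that solution. Then
\[
m_1=N-1+\tfrac w2,\qquad m_{i+1}=\lambda m_i+\tfrac w2,\qquad x_n/B=\lambda m_k+1=L .
\]

Now let $(a,w)=(1,3)$ and $k\ge2$, and put $t=N+3$, so that $S_2=\{t-1,t\}$. Replace the constraints that involve only $x_1,\dots,x_t$ by
\[
x_1+x_2-x_t\ge B,\qquad x_j-x_{j-1}\ge B\quad(2\le j\le t).
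\]
These give $x_1\ge B+x_t-x_2\ge(t-1)B$. Hence $x_j\ge(t+j-2)B$ for $1\le j\le t$, and equality is feasible. The value of $m_2$ rises from $2N+\frac52$ to $2N+\frac72$, so $x_n/B$ rises by $2^{k-1}$.
\end{proof}

\subsection{From Vertices to Integer Solutions}
\label{sec:round}

We next show that integrality costs at most $\Lambda$, whatever the dimension. Let
\[
W=\{x\in\R^n:|x_i-x_j|<2\text{ for all }0\le i,j\le n\}.
\]

\begin{lemma}
\label{lem:volume}
Let $E$ be an integer matrix with independent rows whose kernel has dimension $d-1\ge0$. Then
\[
\vol(W\cap\ker E)\ \ge\ \frac{d\,2^{d-1}\,\gamma(E)}{\prod_{r}\rho(r)},
\]
where $r$ ranges over the rows of $E$.
\end{lemma}

\begin{proof}
For real matrices of the same shape, define $V(E)=\gamma(E)/\vol(W\cap\ker E)$ if the rows are independent, and $V(E)=0$ otherwise. Fix all rows but one, and call the fixed part $E_0$. If its rows are dependent, $V$ vanishes identically. Otherwise let $u$ be the orthogonal projection of the remaining row onto $\ker E_0$. Then $V(E)=0$ if $u=0$, and in the other case
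\[
V(E)=\gamma(E_0)\,\frac{\|u\|_2}{\vol\bigl((W\cap\ker E_0)\cap u^\perp\bigr)} .
\]
By Theorem~\ref{thm:busemann}, $V$ is a seminorm in each row separately. Decompose each row $r$ into $\rho(r)$ arcs and apply the triangle inequality. It now suffices to show that $V(E)=1/(d\,2^{d-1})$ when the rows of $E$ are arcs forming a forest.

Such a forest has $d-1$ components $K_1,\dots,K_{d-1}$ not containing $0$. The kernel consists of the vectors taking a constant value $t_l$ on each $K_l$ and vanishing elsewhere. This parameterization has Jacobian $\prod_l|K_l|^{1/2}$. The non-zero maximal minors of $E$ are $\pm1$ and arise by omitting one column from each $K_l$. By the Cauchy--Binet formula, the Jacobian therefore equals $\gamma(E)$.

In the parameters, $W\cap\ker E$ is the set on which $0,t_1,\dots,t_{d-1}$ pairwise differ by less than $2$. Split it into $d$ pieces according to which of these numbers is smallest. Subtracting that number from the others maps each piece unimodularly onto a cube of side $2$. The total volume is $d\,2^{d-1}$, as required.
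\end{proof}

\begin{theorem}
\label{thm:round}
Every normal system $P$ has a vertex $v$ with $\zeta(P)\le v_n+\Lambda$.
\end{theorem}

\begin{proof}
Let $z$ be the lexicographically least integer point of $P$ with $z_n=\zeta(P)$. Let $v$ be a vertex of the smallest face of $P$ containing $z$, and put $g=z-v$. Suppose that $g_n>\Lambda$.

Let $E$ be a maximal independent set of rows that are tight at $z$, and let $d=\dim\ker E$. Then $g\in\ker E$. Appending the row $e_n$ gives a matrix $E'$ whose rows are independent, because $g_n\ne0$. Put
\[
Q=\{x\in W\cap\ker E':|r_i\cdot x|<2\text{ for every mixed row }r_i\}.
\]

We estimate $\vol Q$ by imposing these conditions one at a time. If $\pm r_i$ is a row of $E$, the condition is vacuous. Otherwise, decomposition shows that $|r_i\cdot x|<2\rho(r_i)$ on $W$. By the Brunn--Minkowski theorem, parallel sections of a symmetric convex body do not grow in volume as they move away from the origin. So the condition retains at least a fraction $1/\rho(r_i)$ of the volume. With Lemma~\ref{lem:volume}, this gives
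\[
\vol Q\ge d\,2^{d-1}\gamma(E')/\Lambda .
\]

Consider the bipyramid $\Omega=\{tg+(1-|t|)x:|t|<1,\ x\in Q\}$ in $\ker E$. The projection of $e_n$ onto $\ker E$ has length $\gamma(E')/\gamma(E)$. Hence $g$ is at distance $g_n\gamma(E)/\gamma(E')$ from $\ker E'$, and
\[
\vol\Omega=\frac2d\cdot\frac{g_n\gamma(E)}{\gamma(E')}\cdot\vol Q
\ \ge\ 2^d\gamma(E)\frac{g_n}{\Lambda}\ >\ 2^d\gamma(E).
\]
By Minkowski's theorem and symmetry, there is a non-zero integer vector $h=tg+(1-t)x$ with $0\le t<1$ and $x\in Q$.

We claim that $z-h\in P$. Constraints that are tight at $z$ remain tight. Any other constraint $r\cdot z\ge c_r$ has slack at least $1$, and $|r\cdot x|<2$. Therefore
\[
r\cdot(z-h)-c_r=(1-t)(r\cdot z-c_r-r\cdot x)+t(r\cdot v-c_r)>-1 .
\]
The left side is an integer, so it is non-negative.

If $t>0$, then $z_n-h_n=z_n-tg_n<\zeta(P)$, which is impossible. If $t=0$, the same argument applies to $-h$. Then $z-h$ and $z+h$ both lie in $P$ and have last coordinate $\zeta(P)$, contrary to the choice of $z$.
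\end{proof}

\subsection{Bounds for the Vertices of a Normal System}
\label{sec:vertices}

Let $v$ be a vertex of a normal system, and let $M$ be a non-singular matrix formed by $n$ rows that are tight at $v$. Let $y$ be the last row of the adjugate of $M$, so that $yM=(\det M)e_n$. The entry $y_r$ belonging to a row $r$ is, up to sign, the minor obtained by deleting row $r$ and column $n$. By Cramer's rule and Theorem~\ref{thm:schinzel},
\begin{equation}
v_n\le\frac{B\|y\|_1}{|\det M|},\qquad \|y\|_\infty\le\Lambda .
\label{eq:cramer}
\end{equation}

The arcs of $M$ form a forest $F$ on $\{0,\dots,n\}$. If $0$ and $n$ lie in the same component of $F$, then $v_n\le nB$. Otherwise we call $M$ {\em proper}. A proper matrix has at least one mixed row.

For the rest of this subsection, assume that $M$ is proper, that it has exactly $k$ mixed rows $r_1,\dots,r_k$, and that $\lambda\ge2$ and $N\ge1$. Then $F$ has $n-k\ge1$ edges. Choose an edge $f$ for which $Y=|y_f|$ is largest. Denote the components of $F-f$ by $K_0,\dots,K_{k+1}$, where $0\in K_0$ and $n\in K_{k+1}$. Contraction gives $Y=|\det R|$, where
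\[
R_{ij}=\sum_{u\in K_j}r_{iu}\qquad(1\le i,j\le k).
\]
Define
\[
\theta_j=\frac1\lambda\max_i|R_{ij}|\ \le\ \min\Bigl(1,\frac{|K_j|}q\Bigr),
\qquad \delta=\sum_{j=1}^k(1-\theta_j).
\]
Since $R$ is integral, either $\delta=0$ or $\delta\ge1/\lambda$. We begin with a stability version of Schinzel's inequality.

\begin{lemma}
\label{lem:stability}
$Y\le\lambda^k\exp(-\delta/12)$.
\end{lemma}

\begin{proof}
We may assume that every $\theta_j$ is positive, since otherwise $Y=0$. If $q=1$, each row of $R$ has at most one entry of each sign. Dividing column $j$ by $\theta_j$ and applying Theorem~\ref{thm:schinzel} gives $Y\le\lambda^k\prod_j\theta_j\le\lambda^k\exp(-\delta)$.

Let $q\ge2$. After changing signs, each $r_i$ has at most $\lfloor w/2\rfloor\le2q/3$ negative entries. Thus $\|R_i^+\|_1\le\lambda$ and $\|R_i^-\|_1\le2\lambda/3$. Independently for each $i$, choose $J_i=j$ with probability $R_{ij}^+/\lambda$, and $J_i=0$ with the remaining probability. The random matrix $\widetilde R$ with rows $\lambda e_{J_i}-R_i^-$ satisfies $\Ex\det\widetilde R=\det R$.

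For $1\le j\le k$ let $X_j$ count the indices $i$ with $J_i=j$, and let $Z$ count the indices $j$ with $X_j=0$. If we multiply these $Z$ columns of $\widetilde R$ by $3/2$, every row still has $\rho\le\lambda$. Theorem~\ref{thm:schinzel} gives
\[
Y\le\lambda^k\,\Ex(2/3)^Z .
\]

We next use the negative correlation of empty bins~\cite{DR98}, which is easily checked here. For a single index $J$ with $\Pr(J=j)=p_j$, and for $\beta_j\in[0,1]$,
\[
\Ex\prod_j\bigl(1-\beta_j\mathbf 1_{J\ne j}\bigr)
=\prod_j(1-\beta_j)+\sum_jp_j\beta_j\prod_{l\ne j}(1-\beta_l)
\le\prod_j\bigl(1-\beta_j(1-p_j)\bigr).
\]
Apply this to $J_1,\dots,J_k$ in turn, starting from $(2/3)^Z=\prod_j(1-\frac13\prod_i\mathbf 1_{J_i\ne j})$. We obtain
\[
\Ex(2/3)^Z\le\prod_j\bigl(1-\tfrac13\Pr(X_j=0)\bigr)\le\exp(-\Ex Z/3).
\]

It remains to show that $\Ex Z\ge\delta/4$. Since $\sum_jX_j\le k$, we have $2Z\ge\sum_j|X_j-1|$. Each $X_j$ is a sum of independent indicators with means at most $\theta_j$. Adding an indicator of mean $p$ changes the probability $\pi$ of the value $1$ to at most $(1-p)\pi+p(1-\pi)$. This is at most $p$ when $p\ge\frac12$, and at most $\max(\pi,\frac12)$ when $p\le\frac12$. By induction, $\Pr(X_j=1)\le\max(\theta_j,\frac12)$. Thus $\Ex|X_j-1|\ge(1-\theta_j)/2$, and the claim follows.
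\end{proof}

The next lemma improves on the estimate $\|y\|_1\le n\lambda^k$ by replacing $n$ with roughly $N=n-kq$.

\begin{lemma}
\label{lem:sum}
We have $\|y\|_1\le(N+15q)\lambda^k$. If $N\ge56\lambda q$ and $\delta>0$, then $\|y\|_1\le N\lambda^k$.
\end{lemma}

\begin{proof}
Delete column $n$. Since $M$ is proper, $F$ becomes a forest on $n$ nodes with $k$ components $C_0,\dots,C_{k-1}$, where $0\in C_0$. Decompose each truncated mixed row into $\lambda$ arcs and loops, and select one of them uniformly and independently. Adding the selected edges to $F$ gives a random multigraph $G$ with $n$ nodes and one edge for each row of $M$.

Let $\Gamma$ be the unique cycle of $G$ if $G$ is connected, and let $\Gamma$ be empty otherwise. Removing an edge leaves a spanning tree exactly when that edge lies on $\Gamma$. Expanding the minors multilinearly gives
\[
|y_r|\le\lambda^k\Pr(r\in\Gamma)\quad(r\in F),\qquad
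|y_{r_i}|\le\lambda^{k-1}\Pr(r_i\in\Gamma).
\]

Let $\ell$ be the number of selected edges on $\Gamma$. The event $r_i\in\Gamma$ says that the other edges form a spanning tree, so it is independent of the edge selected for $r_i$. By~\eqref{eq:mixed}, that edge has on average at least $\eta/\lambda$ ends at node $0$. The whole cycle has at most two ends at node $0$. Consequently
\[
\Ex\,\ell\le2\lambda/\eta .
\]

Fix $\min(|C_j|,q)-1$ edges in each $C_j$ and call them marked. The cycle meets at most $\ell$ components, so it contains at most $(q-1)\ell$ marked edges. The marked edges and the mixed rows together contribute at most
\[
\bigl((q-1)\lambda^k+\lambda^{k-1}\bigr)\frac{2\lambda}{\eta}\le3q\lambda^k
\]
to $\|y\|_1$. Here the left side equals $2\lambda^k$ if $q=1$, and is at most $(2q+2)\lambda^k$ if $q\ge2$.

The number of unmarked edges is
\[
\sum_j(|C_j|-q)^+=N+\sum_j(q-|C_j|)^+\le N+q+q\delta .
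\]
For the inequality, note that each $C_j$ with $j\ge1$ contains a different one of $K_1,\dots,K_k$, and that $(q-|K_l|)^+\le q(1-\theta_l)$. Each unmarked edge contributes at most $Y$. Lemma~\ref{lem:stability} now gives
\[
\frac{\|y\|_1}{\lambda^k}\le\frac{N+q+q\delta}{1+\delta/12}+3q
=15q+\frac{N-11q}{1+\delta/12}\le N+15q .
\]
If $\delta\ge1/\lambda$ and $N\ge56\lambda q$, the middle expression is at most
\[
N+4q-\frac{N-11q}{12\lambda+1}\le N,
\]
because $56\lambda\ge48\lambda+15$.
\end{proof}

It remains to examine the case $\delta=0$. Only unimodular matrices will matter, and they can be classified.

\begin{lemma}
\label{lem:extremal}
If $\delta=0$ and $|\det M|=1$, then $v_n\le BL^*$.
\end{lemma}

\begin{proof}
{\em The shape of the rows.} Every column of $R$ contains an entry $\pm\lambda$. Since $\|r_i\|_1<2\lambda$, these entries lie in different rows. After permuting and negating rows, $R_{ii}=\lambda$ for all $i$. As $r_i$ is mixed, this forces
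\[
r_i=a\sum_{u\in S_i}e_u-p_ie_{h_i},\qquad S_i\subseteq K_i,\quad|S_i|=q,\quad h_i\notin K_i,\quad1\le p_i\le\min(a,\lambda-1).
\]
Draw an arrow $i\to j$ when $h_i\in K_j$.

Suppose that all arrows from a set $I\subseteq\{1,\dots,k\}$ end in $I\cup\{0\}$. Take the rows $r_i$ with $i\in I$, together with the edges inside $K_0$ and inside the $K_i$ with $i\in I$. These rows involve only the variables of those components, and there are as many rows as variables. So $M$ is block triangular, and by contraction the principal minor $\det R_{I,I}$ divides $\det M$.

An arrow $i\to0$ would give the divisor $\lambda$. A cycle of $s\ge2$ arrows would give the divisor $\lambda^s-\prod_{i\in I}p_i\ge\lambda^s-(\lambda-1)^s>1$. Neither is possible. Hence the arrows form a tree directed towards $k+1$, and $Y=\lambda^k$.

Let $\xi$ be the vector with constant value $\xi_j$ on $K_j$, where $\xi_0=0$, $\xi_{k+1}=\lambda^k$, and $\xi_i=p_i\xi_j/\lambda$ whenever $i\to j$. Every row of $M$ except $f$ annihilates $\xi$. Evaluating $yM\xi$ gives $y_f(f\cdot\xi)=\lambda^k\det M$, so $|f\cdot\xi|=1$.

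Each $\xi_i$ is an integer, and it is a multiple of $\lambda$ unless $i$ has depth $k$ in the tree. The tree must therefore be a path, say $1\to2\to\dots\to k+1$, and $f$ must join $K_1$ to another component $K_j$. For $i\ge1$ we have $\xi_i=\lambda^{i-1}p_i\cdots p_k$. There are two possibilities.
\begin{enumerate}[(A)]
\item We have $j=0$. Then $p_i=1$ for all $i$.
\item We have $j\ge2$ and $p_j\cdots p_k(\lambda^{j-1}-p_1\cdots p_{j-1})=1$. Then $j=2$, $p_1=\lambda-1$, and $p_i=1$ for $i\ge2$. Since $p_1\le a$, either $q=1$ or $(a,w)=(1,3)$.
\end{enumerate}

{\em The size of the vertex.} Put $x=v/B$. Values at the ends of an edge of $F$ differ by at most $1$, and $|r_i\cdot x|\le1$. Let $m_i$ be the mean of $x$ over $S_i$ for $1\le i\le k$, and let $m_{k+1}=x_n$. Put
\[
s_0=|K_0|-1,\qquad s_i=|K_i|-q\quad(1\le i\le k),\qquad s_{k+1}=|K_{k+1}|-1 .
\]
These numbers are non-negative and sum to $N-1$.

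In a tree with $t$ nodes, the distances from a given node to $q$ distinct nodes, in decreasing order, are at most $t-1,\dots,t-q$. Their mean is thus at most $t-w/2$. When $p_i=1$ we have $x_{h_i}\le\lambda m_i+1$, and so
\begin{equation}
m_{i+1}\le\lambda m_i+s_{i+1}+
\begin{cases}w/2&\text{if }i<k,\\ 1&\text{if }i=k.\end{cases}
\label{eq:rec}
\end{equation}
In case (A), the tree on $K_0\cup K_1$ gives $m_1\le s_0+s_1+w/2$. Iterating~\eqref{eq:rec} yields $x_n\le L$.

In case (B), we have $r_1\cdot x=\lambda m_1-(\lambda-1)x_{h_1}$, and hence
\[
m_2\le(m_2-m_1)+(\lambda-1)(x_{h_1}-m_1)+1 .
\]
We bound both differences by distances through $f$. Put $s=s_1+s_2$. If $k=1$, each is at most $s+w/2$, so $x_n\le\lambda(s+w/2)+1\le L$. If $k\ge2$, then
\begin{align*}
m_2-m_1&\le(|K_1|-\tfrac w2)+1+(|K_2|-\tfrac w2)=s+q,\\
x_{h_1}-m_1&\le(|K_1|-\tfrac w2)+1+(|K_2|-1)=s+\tfrac w2+q-1 .
\end{align*}
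It follows that $m_2\le\lambda(s+w/2)+w/2+(\lambda-1)(q-1)$. The last term is $0$ if $q=1$, and $1$ if $(a,w)=(1,3)$. Iterating~\eqref{eq:rec} from $i=2$ yields $x_n\le L^*$.
\end{proof}

\subsection{Bounds for Arbitrary Formulas}
\label{sec:formulas}

As in~\cite{SB05}, we pass from a formula to a conjunction by following one of its models. We also fix the orthant of the model, which lets us discard every constraint whose coefficients have a single sign.

\begin{proposition}
\label{prop:normal}
Let $\Phi$ be a satisfiable formula with parameters $n,k,w,a,B$. After renumbering the variables and negating some of them, there is a normal system all of whose integer points satisfy $\Phi$.
\end{proposition}

\begin{proof}
Take a model $z$ and arrange that $0\le z_j\le z_n$ for all $j$. Impose the following conditions.
\begin{enumerate}[(i)]
\item For all $j$, require $0\le x_j\le x_n$.
\item If $z_j<B$, require $x_j=z_j$. Otherwise require $x_j\ge B$.
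\item For each constraint $r\cdot x\bowtie b$ in which $r$ has entries of both signs, require whichever of $r\cdot x\le b-1$, $r\cdot x=b$, and $r\cdot x\ge b+1$ holds at $z$.
\end{enumerate}
The point $z$ satisfies these conditions, and (iii) fixes the truth values of the constraints it covers. In any other constraint we may assume $r\ge0$. By (ii), either all its variables are fixed, or $r\cdot x\ge B>b$ throughout. Its truth value is fixed in both cases.

In (iii), divide each row by the greatest common divisor of its entries and round the constant so as to keep the same integer points. Write equations as pairs of inequalities. An original difference constraint contributes an arc or nothing. Every other constraint contributes, up to sign, at most one row, which is an arc or is mixed. The resulting system is normal.
\end{proof}

\begin{theorem}
\label{thm:main}
The optimal enumeration bound satisfies the following.
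\begin{enumerate}[\rm(a)]
\item For all parameter values, $D\le nB\lambda^k$. If $k=0$ or $\lambda=1$, then $D=nB=BL$.
\item If $k\ge1$, $\lambda\ge2$, and $N\ge1$, then
\[
\Bigl(N+\frac{q-1}2\Bigr)B\lambda^k\ \le\ BL^*\ \le\ D\ \le\ (N+15q)B\lambda^k .
\]
\item If $N\ge56\lambda q$, then $D=BL^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition~\ref{prop:lower} and, for (a), from the chain $x_j-x_{j-1}\ge B$ with $1\le j\le n$. By Proposition~\ref{prop:normal}, it suffices to prove the upper bounds for $\zeta(P)$, where $P$ is a normal system. Take the vertex $v$ supplied by Theorem~\ref{thm:round}, and a matrix $M$ as in Section~\ref{sec:vertices}. We always have $\zeta(P)\le v_n+\Lambda$. If $|\det M|=1$, then $v$ is integral and $\zeta(P)\le v_n$.

For (a), use~\eqref{eq:cramer}. If $|\det M|=1$, then $\zeta(P)\le nB\Lambda$. Otherwise $n\ge2$, and $\zeta(P)\le nB\Lambda/2+\Lambda\le nB\Lambda$.

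For (b) and (c) we may assume $k\ge1$ and $\lambda\ge2$. In each of the following cases, $v_n\le\frac12(N+16q)B\lambda^k$.
\begin{enumerate}[$\bullet$]
\item If $M$ is not proper, then $v_n\le(N+kq)B$, and $1\le k\le\lambda^k/2$.
\item If $M$ is proper and has $k-j$ mixed rows, where $j\ge1$, apply Lemma~\ref{lem:sum} with $k-j$ in place of $k$. It gives $v_n\le(N+(15+j)q)B\lambda^{k-j}$, which is largest at $j=1$.
\item If $M$ is proper, has $k$ mixed rows, and satisfies $|\det M|\ge2$, use~\eqref{eq:cramer} and Lemma~\ref{lem:sum}.
\end{enumerate}
In these cases $\zeta(P)\le(N/2+9q)B\lambda^k$. This meets the bound in (b). Under the hypothesis of (c) it is at most $NB\lambda^k\le BL^*$.

In the remaining case, $M$ is proper and unimodular and has $k$ mixed rows. Then $\zeta(P)\le v_n\le B\|y\|_1$, and Lemma~\ref{lem:sum} gives (b). Part (c) follows from Lemma~\ref{lem:sum} if $\delta>0$, and from Lemma~\ref{lem:extremal} if $\delta=0$.
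\end{proof}

We note three consequences.
\begin{enumerate}[$\bullet$]
\item {\em Accuracy.} The outer bounds in (b) differ by a factor less than $30$. Veselov's improvement of Theorem~\ref{thm:old} exceeds $D$ by a factor greater than $(w/(w-1))^k$.
\item {\em Individual constraints.} The proof of (a) gives the bound $nB\prod_i\lambda_i$ for a particular formula. Here $\lambda_i$ is the sum of the absolute values of the non-zero coefficients in the $i$th non-difference constraint, with a smallest one omitted, and $\lambda_i=1$ for a constraint of width one. In particular, constraints $\pm x_i\pm x_j\bowtie b$ cost nothing.
\item {\em Encoding size.} The benchmark blast-tl3 of~\cite{SB05} has a variable class with $(n,k,w,a,B)=(201,19,6,1,16)$. From these five parameters alone, the two bounds of Theorem~\ref{thm:old} call for $70$ and $62$ bits per variable, including the sign. Part (a) calls for $57$.
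\end{enumerate}

\section{Formulas with Fewer Variables}
\label{sec:few}

\subsection{The Range of the Exact Formula}

The threshold in Theorem~\ref{thm:main}(c) must depend on the coefficients, and its order of magnitude is correct.

\begin{proposition}
\label{prop:threshold}
If $k\ge2$, $w\ge3$, $\lambda\ge16$, and $1\le N\le\lambda q/8$, then $D>BL^*$.
\end{proposition}

\begin{proof}
In~\eqref{eq:chain}, replace the constraints that involve only $x_1,\dots,x_{h_2}$ by $x_j-x_{j-1}\ge B$ for $2\le j<h_2$, together with
\[
a(x_1+\dots+x_q)-x_{h_2}\ge0,\qquad
x_{h_2}-a\sum_{u\in S_2}x_u+x_{h_1}\ge0 .
\]
Since $h_1=N+q$ is the first element of $S_2$, the limits on width and coefficients are respected. Adding the two displayed inequalities gives $x_{h_1}\ge\lambda(N+q-1)B$. With this value of $x_{h_1}$, all constraints can be met with equality, so the formula is satisfiable.

Every solution has $x_{h_2}\ge(\lambda-1)x_{h_1}$ and $x_n\ge\lambda^{k-2}x_{h_2}$. Hence
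\[
\frac D{B\lambda^k}\ge\Bigl(1-\frac1\lambda\Bigr)(N+q-1),
\qquad\text{while}\qquad
\frac{L^*}{\lambda^k}<N-1+\frac w2+\frac w\lambda .
\]
The first right-hand side is at least the second when $N+2q\le\lambda(q-1)/2$. Our hypotheses give $N+2q\le\lambda q/4\le\lambda(q-1)/2$.
\end{proof}

\subsection{Bounds for All Parameter Values}

When $n$ is much smaller than $kw$, the non-difference constraints cannot all have full width and disjoint supports. This lowers the base of the exponential. There is no loss in assuming $w\le n$.

\begin{theorem}
\label{thm:dense}
Let $2\le w\le n$ and $k\ge1$. Put $\kappa=\min(k,n-1)$ and $\mu=a\sqrt{w\min(w,n/\kappa)}$. Then, with $c_0$ as in Theorem~\ref{thm:av},
\[
nB\,(c_0\mu/64)^\kappa\ \le\ D\ \le\ n(B+1)\mu^\kappa .
\]
\end{theorem}

The lower bound uses the following device. Let $G$ be an invertible integer $s\times s$ matrix, let $g\in\Z^s$, and fix an index $i$. Choose signs $\sigma_l\in\{\pm1\}$ with $\sigma_l(G^{-1})_{il}\ge0$. The inequalities
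\begin{equation}
\sigma_l\,(GU-Xg)_l\ge0\qquad(1\le l\le s)
\label{eq:amplifier}
\end{equation}
imply $U_i\ge(G^{-1}g)_iX$. For every value of $X$ they have a solution $U\in\Z^s$, because they define a translate of a full-dimensional cone. We call~\eqref{eq:amplifier} an {\em amplifier} of size $s$, with input $X$, output $U_i$, and gain $(G^{-1}g)_i$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
{\em Upper bound.} We first show that the minors of order $n-1$ of a normal system are at most $\mu^\kappa$ in absolute value. A non-zero such minor has $j\le\kappa$ mixed rows. If $j=0$ or $w=2$, the claim follows from Theorem~\ref{thm:schinzel}.

Otherwise contract the minor to a $j\times j$ matrix $R$, with disjoint components $K_1,\dots,K_j$. If the $i$th mixed row has $t_{il}$ non-zero entries in $K_l$, then $R_{il}^2\le a^2t_{il}\min(w,|K_l|)$, and $\sum_lt_{il}\le w$. Divide column $l$ by $\min(w,|K_l|)^{1/2}$. Hadamard's inequality and the arithmetic--geometric mean inequality give
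\[
|\det R|\le\bigl(a^2w\min(w,n/j)\bigr)^{j/2}
\le\mu^j(\kappa/j)^{j/2}\le\mu^j\exp\bigl((\kappa-j)/2\bigr)\le\mu^\kappa ,
\]
where the last step uses $\mu^2\ge3$.

We finish with the classical argument of~\cite{vzGS78}. By Cramer's rule, the vertices have coordinates at most $nB\mu^\kappa$, and the recession cone is generated by integer vectors with entries at most $\mu^\kappa$. An integer point of the system is a convex combination of vertices plus a non-negative combination of at most $n$ generators. Removing the integer parts of the latter coefficients leaves an integer point of the system bounded by $n(B+1)\mu^\kappa$.

{\em Amplifiers with large gain.} For all integers $\alpha,s\ge1$, we construct an amplifier of size $s$ with coefficients bounded by $\alpha$ and gain at least $(c_0\alpha\sqrt s/2)^s$. Take a matrix $G_0$ from Theorem~\ref{thm:av}. After permuting and negating its columns, some column $G_0^{-1}e_j$ of the inverse is non-negative and has first entry at least $(c_0\sqrt s)^s$.

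Let $J$ have $1$ on the diagonal, $1-\alpha$ just below it, and $0$ elsewhere. Put $G=G_0J$ and $g=\alpha e_j$. Their entries are bounded by $\alpha$. The matrix $J^{-1}$ is non-negative, with first column $(1,\alpha-1,\dots,(\alpha-1)^{s-1})^T$. So some entry of $G^{-1}g=\alpha J^{-1}G_0^{-1}e_j$ is at least $\alpha(\alpha/2)^{s-1}(c_0\sqrt s)^s$, which suffices.

{\em Lower bound.} Put $\tau=\min(w,n/\kappa)$ and
\[
t=\max\Bigl(1,\Bigl\lfloor\tfrac12\min\bigl(w,\tfrac n{\kappa+1}\bigr)\Bigr\rfloor\Bigr),\qquad
h=\min\bigl(\kappa,\lfloor w/t\rfloor-1\bigr).
\]
Then $\tau/8\le t\le w/2$, $t(\kappa+1)\le n$, and $h\ge1$. Since $\lfloor w/t\rfloor-1\ge w/(3t)$ and $\tau\kappa\ge w$, we have
\[
t^2h\ge\min(t^2\kappa,\,tw/3)\ge\tau w/64 .
\]

Form $\kappa+1$ groups of $t$ variables, and use difference constraints to make the variables in each group equal. A group acts as one variable that can carry any coefficient of absolute value at most $at$, at a cost of $t$ in width. Use the other variables in a chain that forces the first group to be at least
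\[
(n-t(\kappa+1)+1)B\ge2^{-\kappa}nB .
\]
For $t\ge2$ this inequality holds because $t(\kappa+1)\le n/2$. For $t=1$ it holds because $n-\kappa\ge n/(\kappa+1)$.

Split $\kappa$ into $\lceil\kappa/h\rceil$ nearly equal integer parts. Each part $s$ lies between $h/4$ and $h$. For each part, build an amplifier of size $s$ with $\alpha=at$ on $s$ unused groups. Its width is at most $(s+1)t\le w$, and its gain is at least $(c_0at\sqrt h/4)^s\ge(c_0\mu/32)^s$. Connect the amplifiers in series, starting from the first group. The resulting formula is satisfiable and has at most $\kappa$ non-difference constraints. Its last output is at least $nB(c_0\mu/64)^\kappa$ in every solution.
\end{proof}

\subsection{An Obstacle to a General Exact Formula}

Let $H_k$ be the largest determinant of a $k\times k$ matrix with entries in $[-1,1]$. It is attained by a matrix with entries $\pm1$, and finding it is Hadamard's maximal determinant problem.

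\begin{proposition}
\label{prop:hadamard}
For each fixed $k\ge1$,
\[
\lim_{a,B\to\infty}\frac{D(k+1,k,k+1,a,B)}{Ba^k}=H_k .
\]
\end{proposition}

\begin{proof}
In~\eqref{eq:cramer}, the matrix $M$ has $k+1$ rows, of which at most $k$ are mixed. So at most one entry of $y$ is a minor with $k$ mixed rows. That entry is bounded by $H_ka^k$, and the others are $O(a^{k-1})$. Theorem~\ref{thm:round} gives $D\le B(H_ka^k+O(a^{k-1}))+(ak)^k$.

Conversely, let $g_1,\dots,g_k$ be the columns of a $\pm1$ matrix of determinant $H_k$. By the Hermite normal form, $\Z^k$ has a basis $u_1,\dots,u_k$ such that each $g_j$ is an integer combination of $u_1,\dots,u_j$. For large $a$, put $t=a-\max_j\|u_j\|_\infty$ and
\[
G=[\,u_1\mid tg_1+u_2\mid\dots\mid tg_{k-1}+u_k\,].
\]
This matrix has entries bounded by $a$. It is unitriangular in the basis $u_1,\dots,u_k$, so $\det G=\pm1$. By Cramer's rule, one of the choices $g=\pm ag_k$ gives $(G^{-1}g)_1=(H_k+o(1))a^k$. The amplifier~\eqref{eq:amplifier}, together with $X\ge B$, gives the matching lower bound.
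\end{proof}

\section{Conclusions and Future Work}
\label{sec:concl}

For sparse formulas with enough variables, the optimal enumeration bound is $BL^*$, and it is attained by a conjunction. A smaller uniform domain for such formulas must therefore use information beyond $n$, $k$, $w$, $a$, and $B$.

Two gaps remain. For $1\le N<56\lambda q$ we know $D$ only within a factor of $30$, and Proposition~\ref{prop:threshold} shows that other constructions do better in part of this range. For $N\le0$ we know $D$ only within a factor of $2^{O(\min(k,n))}$. By Proposition~\ref{prop:hadamard}, an exact formula there includes the maximal determinant problem. A more accessible question is whether the base $\mu$ in Theorem~\ref{thm:dense} is asymptotically exact when both $n/k$ and $kw/n$ tend to infinity.

\end{document}
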